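\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\renewcommand{\qedsymbol}{{\bf Q.E.D.}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pinf}{\pi_{\infty}}
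\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{{\bf Poisson cohomology and deformations of the Bruhat Poisson structure on $K/T$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact simple Lie group with maximal torus $T$. Lu showed that the homogeneous Poisson structures on $K/T$ come from classical dynamical $r$-matrices, and she raised the problem of their Poisson cohomology. We treat the most degenerate of them, the Bruhat Poisson structure $\pinf$, with smooth coefficients and no invariance assumption. Its Poisson cohomology is the direct product of finite dimensional $T$-weight spaces. A weight $\mu$ in the root lattice occurs exactly when $\rho+\mu/2$ and $\rho-\mu/2$ are conjugate under the Weyl group. The cohomology is therefore infinite dimensional except in types $A_1$, $A_2$, $B_2$, $G_2$ and $B_3$. We compute it in degrees one and two and deduce that homogeneity is automatic under deformation: outside types $A_2$ and $B_2$, every formal Poisson deformation of $\pinf$ is equivalent to a unique one in Lu's family. The same parameters classify all star products on $(K/T,\pinf)$.
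\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the work of Lu \cite{Lu2} on Poisson structures on a flag manifold $K/T$, where $K$ is a compact simple Lie group of rank $r$ and $T$ is a maximal torus. She proved that every structure which is homogeneous under a Poisson Lie group structure on $K$ comes from one of the solutions of the Classical Dynamical Yang-Baxter Equation (CDYBE) classified by Etingof and Varchenko \cite{EV}.

These structures degenerate to the Bruhat Poisson structure $\pinf$ \cite{LW}, whose symplectic leaves are the Schubert cells. Near $\pinf$ they form a family
\[
\pi(c,u,s),\qquad (c,u,s)\in \R\oplus\wedge^2\ft\oplus\R^r,\qquad \pi(0,0,0)=\pinf .
\]
The pair $(c,u)$ specifies the Poisson Lie group structure on $K$, and $s$ is the exponential of the dynamical parameter. The formula is given in Section \ref{sec_family}.

That classification takes the symmetry as given. We ask what happens when it is dropped: what are all the Poisson deformations of $\pinf$? They are governed by the Poisson cohomology of $\pinf$, whose computation is among the problems left open in \cite{Lu2}.

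Lu expressed this cohomology as a relative Lie algebra cohomology \cite{Lu1,Lu3}. She also showed that the subcomplex of $K$-invariant multi-vector fields computes the de Rham cohomology of $K/T$ \cite{Lu1}; see \cite{EL,FL} for further work on invariant complexes. For $K=SU(2)$ the full cohomology was found by Ginzburg \cite{Gi}, and Roytenberg \cite{Ro} treated the other degenerate homogeneous structures on $S^2$. We know of no earlier computation of the full smooth cohomology in higher rank.

Our first result, Theorem \ref{thm_main}, says that the complexified Poisson cohomology of $\pinf$ is the direct product of its $T$-weight spaces. Each of them is finite dimensional, and the set of weights that occur is
\[
\cR=\{\mu\in Q:\ \rho-\mu/2\in W(\rho+\mu/2)\},
\]
where $Q$ is the root lattice and $W$ the Weyl group. This set is finite only in types $A_1$, $A_2$, $B_2$, $G_2$ and $B_3$. So already for $SU(4)$ the cohomology is infinite dimensional, although $\pinf$ has finitely many symplectic leaves.

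In low degrees the cohomology is small. The first cohomology is $\ft$. The second is the parameter space $\R\oplus\wedge^2\ft\oplus\R^r$ of Lu's family, except for $SU(3)$ and $Sp(2)$, where it has two more dimensions.

Our second result, Theorem \ref{thm_def}, follows from this. Outside those two cases, every formal deformation of $\pinf$ by smooth bi-vector fields is equivalent to $\pi(c(t),u(t),s(t))$ for unique power series $c(t),u(t),s(t)$. In other words, every such deformation is homogeneous and comes from the CDYBE. Corollary \ref{cor_star} gives the resulting classification of star products. The classifications of quantum flag manifolds in \cite{Do,Ho} assume a quantum group action, whereas no action is assumed here. For a description of all nearby Poisson structures in a different Lie theoretic example, see M\u{a}rcu\c{t} \cite{Ma}.

In Section \ref{sec_cohom} we filter the Poisson complex by Schubert cells, following \cite{CHM}, and reduce the problem to Harish-Chandra modules by Casselman's comparison theorem. The non-invariant classes are detected by singular vectors in Verma modules.

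In Section \ref{sec_low} we compute the cohomology in low degrees. We use Kempf's Cousin complex \cite{Ke} on the complexification of $K/T$, and a reduction to rank one in the spirit of \cite{Sc}. The additional classes for $SU(3)$ and $Sp(2)$ come from strata of codimension two, like the smoothing deformations of log symplectic manifolds in \cite{MPS}.

Section \ref{sec_def} contains the deformation theorem. It is a statement about formal deformations. Remark \ref{rem_open} lists what we have not proved.

\section{Homogeneous Poisson structures on $K/T$}

\subsection{The family $\pi(c,u,s)$}
\label{sec_family}

Let $G$ be a connected, simply connected complex simple group of rank $r$, with Iwasawa decomposition $G=KAN$ and Cartan subgroup $H=TA$. Let $B=HN$, and let $B_-=HN_-$ be the opposite Borel subgroup. We write $\Sigma_+$ for the positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, $\rho$ for half the sum of the positive roots, and $Q\subset P$ for the root and weight lattices. The length function on $W$ is $\ell$, the longest element is $w_0$, and $\dot w\in K$ represents $w\in W$.

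Choose root vectors $E_\alpha$, with $E_\alpha$ and $E_{-\alpha}$ dual under the Killing form, which generate a split real form of $\fg$ and for which
\[
X_\alpha=E_\alpha-E_{-\alpha},\qquad Y_\alpha=i(E_\alpha+E_{-\alpha})
\]
lie in $\fk$. Fix a non-zero imaginary number $\varepsilon$ and set
$\Lambda=-\frac{i\varepsilon}{4}\sum_{\alpha\in\Sigma_+}X_\alpha\wedge Y_\alpha$.
The Poisson Lie group structure $\Lambda^R-\Lambda^L$ on $K$ projects to the {\it Bruhat Poisson structure} $\pinf$ on $K/T$.

Let $\sigma$ be the infinitesimal action of $\ft$ on $K/T$ by left translations, extended multiplicatively to $\wedge^\bullet\ft$. For $s\in\R^r$ with all $|s_j|<1$, and for $\alpha=\sum n_j\alpha_j\in\Sigma_+$, put $s^\alpha=\prod s_j^{n_j}$. For $c\in\R$ and $u\in\wedge^2\ft$, define
\begin{equation}
\label{eq_family}
\pi(c,u,s)=(1+c)\left(\pinf+\frac{i\varepsilon}{2}\Big(\sum_{\alpha\in\Sigma_+}\frac{s^\alpha}{1-s^\alpha}\,X_\alpha\wedge Y_\alpha\Big)^L\right)+\sigma(u).
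\end{equation}
The superscript $L$ denotes the $K$-invariant extension from the point $eT$.

By \cite[Sections 4 and 5]{Lu2}, $\pi(c,u,s)$ is a $T$-invariant Poisson structure. It is homogeneous for the Poisson Lie group structure defined by $(1+c)\Lambda+u$, and it comes from a classical dynamical $r$-matrix. In the notation of \cite{Lu2}, $\pi(0,0,s)$ is $\pi_{X,X_1,\lambda}$ with
\[
X=\{\alpha_j:s_j\neq0\},\qquad X_1=\{\alpha_j:s_j<0\},\qquad s_j=e^{-2\alpha_j(\lambda)}\ \text{ for }\alpha_j\in X .
\]
The derivative of (\ref{eq_family}) at the origin is
\begin{equation}
\label{eq_kappa}
\kappa(c,u,b)=c\,\pinf+\sigma(u)+\frac{i\varepsilon}{2}\sum_{j=1}^r b_j\,(X_{\alpha_j}\wedge Y_{\alpha_j})^L .
\end{equation}

\subsection{The Poisson complex of $\pinf$}

The Poisson cohomology $H^\bullet_{\pinf}(K/T)$ is the cohomology of the smooth multi-vector fields on $K/T$ with differential $[\pinf,\cdot\,]$. The Lagrangian subalgebra attached to $\pinf$ is $\ft+\fn$, so Lu's description of this complex takes the following form.

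\begin{thm}[Lu \cite{Lu1,Lu3}]
\label{thm_lu}
Identify $K$ with $AN\backslash G$, and let $TN$ act on it by right translations. Left trivialization and the pairing $\fk/\ft\cong\fn^*$ identify the Poisson complex of $\pinf$, as a differential graded algebra, with the complex $C^\bullet(\fn;C^\infty(K))^T$ of $T$-invariant cochains of the real Lie algebra $\fn$.
\end{thm}

We rewrite this with left actions and complex coefficients. Let $x\mapsto\bar x$ be the conjugation of the split real form. Identify the complexification of the real Lie algebra $\fg$ with $\fg\oplus\fg$ by $x\mapsto(x,\bar x)$. Then the complexification of $\ft$ is $\{(h,-h):h\in\fh\}$, and that of $\fn_-$ is
\[
\fu=\fn_-\oplus\fn_- .
\]
The map $k\mapsto\dot w_0k^{-1}$ turns the complexified Poisson complex into
\begin{equation}
\label{eq_complex}
C^\bullet\big(\fu;\,C^\infty(G/AN)\big)^T ,
\end{equation}
where $\fu$ and $T$ act from the left. The action of $T$ on $K/T$ by Poisson automorphisms becomes the right translation action on $G/AN$.

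The subcomplex of weight $\mu$ for the latter action is $C^\bullet(\fu;V_\mu)^T$, where
\[
V_\mu=\{f\in C^\infty(G):\ f(gtan)=t^\mu f(g)\ \text{ for } t\in T,\ a\in A,\ n\in N\}
\]
is a smooth principal series representation of $G$. Only $\mu\in Q$ can occur, since the center of $K$ acts trivially on $K/T$.

\begin{nota}
For $\mu\in Q$, let $H^\bullet_\mu=H^\bullet(\fu;V_\mu)^T$, let $M_\mu\subset V_\mu$ be the Harish-Chandra module of $K$-finite vectors, and set
\[
\lambda_+=\rho+\mu/2,\qquad \lambda_-=\rho-\mu/2 .
\]
Let $\delta\in V_\mu^*$ be evaluation at the identity of $G$. It is a highest weight vector for $\fb\oplus\fb$ of weight $(\mu/2,-\mu/2)$. The infinitesimal character of $M_\mu$ has Harish-Chandra parameter $(-\lambda_+,-\lambda_-)$.
\end{nota}

\section{The Poisson cohomology of $\pinf$}
\label{sec_cohom}

\subsection{The main theorem}

\begin{thm}
\label{thm_main}
Let $\cR=\{\mu\in Q:\rho-\mu/2\in W(\rho+\mu/2)\}$.

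1) Taking Fourier components gives an isomorphism
\[
H^\bullet_{\pinf}(K/T)\otimes\C\ \cong\ \prod_{\mu\in Q}H^\bullet_\mu .
\]
Each $H^\bullet_\mu$ is finite dimensional, and it is non-zero if and only if $\mu\in\cR$.

2) The space $H^\bullet_{\pinf}(K/T)$ is finite dimensional if and only if $K$ has type $A_1$, $A_2$, $B_2$, $G_2$ or $B_3$.

3) The map $\sigma:\ft\to H^1_{\pinf}(K/T)$ is an isomorphism. The map
\[
\kappa:\ \R\oplus\wedge^2\ft\oplus\R^r\longrightarrow H^2_{\pinf}(K/T)
\]
is an isomorphism unless $K$ has type $A_2$ or $B_2$. In these two types it is injective with a two dimensional cokernel.
\end{thm}

Parts 1) and 2) are proved in this section, and part 3) in Section \ref{sec_low}. We use the following known results, in which $G$ is regarded as a real group.

\begin{thm}
\label{thm_cited}
Let $M$ be a Harish-Chandra module of $G$, and let $M^\infty$ be its smooth (Casselman-Wallach) globalization.

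a) {\rm (Casselman; see \cite{HT,LLY})} The map $H^\bullet(\fu;M)\to H^\bullet(\fu;M^\infty)$ is an isomorphism.

b) {\rm \cite{HS}} Let $\fv\subset\fu$ be the complexified nilradical of a parabolic subgroup containing $B_-$. Then each $H^q(\fv;M)$ is a Harish-Chandra module of the Levi factor. In particular, $H^\bullet(\fu;M)$ is finite dimensional.

c) {\rm \cite{CO}} Suppose that $M$ has an infinitesimal character with parameter $(-\lambda,-\lambda')$. Then every generalized weight of $\fh\oplus\fh$ on $H^\bullet(\fu;M)$ has the form $(\rho-\nu,\rho-\nu')$ with $\nu\in W\lambda$ and $\nu'\in W\lambda'$.
\end{thm}

Parts a) and b) are usually stated for homology. The two versions are equivalent by Poincar\'e duality for Lie algebras.

\begin{nota}
We write $H^\bullet(\fu;M)[\nu]$ for the generalized weight space of weight $(\rho-\nu,\rho-\nu)$. These are exactly the generalized weight spaces on which $T$ acts trivially.
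\end{nota}

Since $V_\mu=M_\mu^\infty$, Theorem \ref{thm_cited} shows that $H_\mu^\bullet$ is finite dimensional and that
\begin{equation}
\label{eq_nu}
H^\bullet_\mu=\bigoplus_{\nu\in W\lambda_+\cap W\lambda_-}H^\bullet(\fu;M_\mu)[\nu].
\end{equation}
In particular, $H^\bullet_\mu=0$ for $\mu\notin\cR$.

\subsection{The decomposition into weight spaces}

The next lemma will be applied both to real and to complex Schubert cells. Let $U$ be a real or complex unipotent algebraic group, and let $C=U/U_0$ for an algebraic subgroup $U_0$. Let $\cE$ be an equivariant algebraic vector bundle on $C$, with fiber $E$ at the base point.

In the real case, let $\Gamma$ denote Schwartz sections over $C$. In the complex case, let $\Gamma$ denote regular sections over a fixed affine open subset of $C$. Let $H^\bullet_\Gamma$ be the cohomology of the corresponding de Rham complex.

\begin{lem}
\label{lem_cell}
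There is a spectral sequence
\[
E_2^{p,q}=H^p_\Gamma\otimes H^q(\Lie U_0;E)\ \Longrightarrow\ H^{p+q}(\Lie U;\Gamma(\cE)).
\]
Suppose, in the complex case, that a torus acts compatibly on $U$, $U_0$ and $E$. Then its Lie algebra acts on the spectral sequence, and on $E_2$ it acts through the second factor only.
\end{lem}

\begin{proof}
The complex $C^\bullet(\Lie U;\Gamma(\cE))$ is that of the transitive Lie algebroid $\Lie U\times C$. Filter it by the number of factors that are pulled back from $1$-forms on $C$ by the anchor.

The first differential is the fiberwise differential of the isotropy algebras, which is an algebraic bundle map of constant rank. So $E_1^{\bullet,q}$ is the de Rham complex with coefficients in the bundle $U\times_{U_0}H^q(\Lie U_0;E)$. The connected group $U_0$ acts trivially on $H^q(\Lie U_0;E)$. Hence this bundle is equivariantly trivial, and its connection is the trivial one. This gives $E_2$. The last assertion holds because Lie derivatives act by zero on de Rham cohomology.
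\end{proof}

\begin{prop}
\label{prop_product}
The map $H^\bullet_{\pinf}(K/T)\otimes\C\to\prod_\mu H^\bullet_\mu$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\cD$ be a bounded complex of Fr\'echet spaces with a continuous action of $T$, and let $\cD_\mu$ be its weight subcomplexes. Call $\cD$ {\it good} if the Fourier projections induce an isomorphism $H(\cD)\to\prod_\mu H(\cD_\mu)$. We need three facts.

(i) If $H(\cD)$ is finite dimensional, then $\cD$ is good. Indeed, the coboundaries are then closed by the open mapping theorem. So $H(\cD)$ is a finite dimensional continuous representation of $T$, and it is the sum of its weight spaces.

(ii) An extension of good complexes is good, by the five lemma.

(iii) The inverse limit of a tower of surjections between good complexes is good. This follows by comparing the Milnor exact sequences, since $\varprojlim$ and $\varprojlim^1$ commute with products.

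For $w\in W$, let $C_w=N_-wB/B$, and let $\tilde C_w=N_-\dot wT$ be its preimage in $G/AN$. List the elements $w_1,w_2,\dots$ of $W$ by increasing length. Then $O_j=\tilde C_{w_1}\cup\dots\cup\tilde C_{w_j}$ is open, and $\tilde C_{w_j}$ is closed in it. Let $\cS(O_j)$ be the space of smooth functions on $G/AN$ that vanish to infinite order outside $O_j$. These spaces form a finite filtration of $C^\infty(G/AN)$.

By Borel's lemma for Schwartz functions \cite{CHM}, \cite[Section 8]{CS}, the quotient $\cS(O_j)/\cS(O_{j-1})$ is the inverse limit of the spaces of Schwartz $k$-jets along $\tilde C_{w_j}$. The transition maps are surjective. Their kernels are the spaces $\cS(\tilde C_{w_j},\cE_k)$, where $\cE_k$ is the $k$-th symmetric power of the conormal bundle. All these spaces carry a left action of $TN_-$ and a commuting right action of $T$.

The functor $C^\bullet(\fu;\cdot\,)^T$ is exact and commutes with these limits. By (i), (ii) and (iii), it is enough to show that each complex $C^\bullet(\fu;\cS(\tilde C_w,\cE_k))^T$ has finite dimensional cohomology.

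Left multiplication identifies $T\times N_-\dot w$ with $\tilde C_w$, and the orbit $N_-\dot w$ is isomorphic to $C_w$. Restriction to this orbit therefore identifies our complex with $C^\bullet(\fu;\cS(C_w,\cE_k))$. The Schwartz de Rham cohomology of the affine space $C_w$ is one dimensional. Lemma \ref{lem_cell} now gives the finiteness, so the complex (\ref{eq_complex}) is good.
\end{proof}

\subsection{The weights that occur}

\begin{proof}[Proof of 1) in Theorem \ref{thm_main}]
After (\ref{eq_nu}) and Proposition \ref{prop_product}, it remains to show that $H_\mu^\bullet\neq0$ for $\mu\in\cR$. We show this in the top degree. Translating by $\dot w_0$, we may replace $N_-$ by $N$. The top cohomology is then $(V_\mu/\fn V_\mu)^T$, so we need a non-zero continuous $TN$-invariant functional on $V_\mu$.

Let $\mathrm{Ver}(\lambda)$ be the Verma module of $\fg$ with highest weight $\lambda-\rho$. The derivatives of $\delta$ form a submodule of $V_\mu^*$ isomorphic to $\mathrm{Ver}(\lambda_+)\otimes\mathrm{Ver}(\lambda_-)$.

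Suppose that $w\lambda_+=\lambda_-$. Since $\lambda_+-\lambda_-=\mu\in Q$, the element $w$ belongs to the integral Weyl group of $\lambda_+$. The orbit of $\lambda_+$ under that group contains a unique antidominant weight $\nu$. The module $\mathrm{Ver}(\nu)$ embeds in $\mathrm{Ver}(\lambda)$ for every $\lambda$ in the orbit \cite[Chapters 3 and 4]{Hu}.

Thus $\mathrm{Ver}(\lambda_+)\otimes\mathrm{Ver}(\lambda_-)$ contains a singular vector of weight $(\nu-\rho,\nu-\rho)$. This is the required functional.
\end{proof}

\begin{proof}[Proof of 2) in Theorem \ref{thm_main}]
By 1), we must decide when $\cR$ is finite. The equation $w\lambda_+=\lambda_-$ reads
\[
(1+w)\lambda_+=2\rho .
\]
If $\ker(1+w)=0$, it has one solution. Otherwise it can have a solution only when $\rho$ is orthogonal to $\ker(1+w)$.

In rank at most two, an element of $W$ with eigenvalue $-1$ is a reflection or $-1$. So $\ker(1+w)$ contains a root, which is not orthogonal to $\rho$. In type $B_3$, the element $w$ is a signed permutation. If $\ker(1+w)\ne0$, it contains a non-zero vector with entries in $\{0,\pm1\}$, supported on one cycle of $w$. No such vector is orthogonal to $2\rho=(5,3,1)$. Hence $\cR$ is finite in the five listed types.

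In type $A_3$ we have $2\rho=(3,1,-1,-3)$, and we take
\begin{equation}
\label{eq_A3}
\lambda_+=(k,\,3-k,\,-1-k,\,k-2),\qquad \lambda_-=(3-k,\,k-2,\,k,\,-1-k).
\end{equation}
In type $C_3$ we have $2\rho=(6,4,2)$, and we take
\[
\lambda_+=(k,\,6-k,\,2-k),\qquad \lambda_-=(6-k,\,k-2,\,k).
\]
In both cases, for every integer $k$, the two weights are conjugate, their sum is $2\rho$, and their difference lies in $Q$. So $\cR$ is infinite.

Every remaining Dynkin diagram has a subdiagram of type $A_3$ or $C_3$. The Weyl group of the subdiagram fixes the difference between $\rho$ and the half-sum of its own positive roots. Hence its set $\cR$ is contained in that of $K$.
\end{proof}

\section{The cohomology in degrees one and two}
\label{sec_low}

\subsection{Principal series and double Bruhat cells}

Embed $G$ in $G\times G$ by $g\mapsto(g,\bar g)$. Let $\omega$ be the holomorphic involution of $G$ with $\omega(E_\alpha)=-E_{-\alpha}$. The complexification of $K$ is then $\{(g,\omega(g)):g\in G\}$. Its orbit $\Omega$ through the base point of $G/B\times G/B$ is open and isomorphic to $G/H$, hence affine.

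For $x,y\in W$, set
\[
Z_{x,y}=\Omega\cap(C_x\times C_y)\ \cong\ (B_-xB\cap ByB_-)/H .
\]
The set $B_-xB\cap ByB_-$ is the right translate by $\dot w_0$ of a double Bruhat cell. So it is non-empty and irreducible, of codimension $\ell(x)+\ell(y)$ in $G$ \cite[Theorem 1.1]{FZ}.

\begin{prop}
\label{prop_cells}
Let $\mu\in Q\cap2P$, and suppose that $\nu=x\lambda_+=y\lambda_-$ with $x,y\in W$. Assume that $\mu=0$, or that $\nu$ is dominant and regular. Then
\[
H^m(\fu;M_\mu)[\nu]\ \cong\ H^{m-\ell(x)-\ell(y)}(Z_{x,y};\C).
\]
For $\mu=0$ and $x=y=e$, the isomorphism is induced by restriction to $Z_{e,e}$.
\end{prop}

\begin{proof}
Let $\cL$ be the equivariant line bundle on $G/B\times G/B$ whose local sections satisfy
\[
f(g_1b_1,g_2b_2)=b_1^{\mu/2}\,b_2^{-\mu/2}f(g_1,g_2).
\]
Since $\Omega$ is the complexification of $K/T$, the map $f\mapsto f(g,\bar g)$ identifies the regular sections $\Gamma(\Omega,\cL)$ with $M_\mu$ as a $(\fg\oplus\fg)$-module.

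Each stratum $Z=Z_{w,w'}$ is smooth, and it is closed in the affine open set $\Omega\cap(wN_-B/B\times w'N_-B/B)$. So the local cohomology $H^j_Z(\cL)$ vanishes unless $j=\ell(w)+\ell(w')$. Since $\Omega$ is affine, filtering it by the codimension of the strata gives a finite resolution by $(\fg\oplus\fg)$-modules, the Cousin complex \cite{Ke}:
\begin{equation}
\label{eq_cousin}
0\to M_\mu\to I^0\to I^1\to\cdots,\qquad I^j=\bigoplus_{\ell(w)+\ell(w')=j}H^j_{Z_{w,w'}}(\cL).
\end{equation}

The order of the pole along $Z$ defines an exhaustive increasing filtration of $H^j_Z(\cL)$. It is stable under $\fb_-\oplus\fb_-$, because this algebra acts by vector fields tangent to $Z$. Its quotients are
\begin{equation}
\label{eq_pieces}
\Gamma\big(Z,\ S^k\cN\otimes\det\cN\otimes\cL\big),\qquad k\geq0,
\end{equation}
where $\cN$ is the normal bundle of $C_w\times C_{w'}$.

We apply Lemma \ref{lem_cell} to (\ref{eq_pieces}), with $U=N_-\times N_-$ and the torus $H\times H$. Let
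\[
\Phi_w=\{\beta\in\Sigma_+:\ w^{-1}\beta\notin\Sigma_+\},
\]
so that the sum of the roots in $\Phi_w$ is $\rho-w\rho$. Consider the point $wB$ of the first factor. The normal space has weights $\Phi_w$, and so does the dual of the isotropy algebra in $\fn_-$. The fiber of the line bundle has weight $-w(\lambda_+-\rho)$. The second factor is the same, with $w'$ and $\lambda_-$.

Hence the $q$-cochains of the isotropy algebra with values in the fiber of (\ref{eq_pieces}) have weights
\[
(\rho-w\lambda_++\gamma,\ \rho-w'\lambda_-+\gamma'),\qquad \gamma\in\N\Phi_w,\quad \gamma'\in\N\Phi_{w'} .
\]
The case $\gamma=\gamma'=0$ occurs only for $k=q=0$, and it has multiplicity one. Such a weight equals $(\rho-\nu,\rho-\nu)$ exactly when
\begin{equation}
\label{eq_match}
\nu=w\lambda_+-\gamma=w'\lambda_--\gamma' .
\end{equation}

We claim that (\ref{eq_match}) forces $\gamma=\gamma'=0$ and $(w,w')=(x,y)$. If $\mu=0$, then $(w\rho,\beta)<0$ for all $\beta\in\Phi_w$. So $|w\rho-\gamma|>|\rho|=|\nu|$ unless $\gamma=0$. If $\nu$ is dominant, then $\nu-w\lambda_+$ is a non-negative combination of positive roots, because $w\lambda_+\in W\nu$. So again $\gamma=0$. In both cases $\nu$ is regular, which gives $w=x$. The same argument applies to $\gamma'$ and $w'$.

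By Lemma \ref{lem_cell}, $\fh\oplus\fh$ acts locally finitely on the $\fu$-cohomology of each module (\ref{eq_pieces}), and hence on that of each $I^j$. Taking a generalized weight space is exact on such modules. By the claim, the weight $(\rho-\nu,\rho-\nu)$ appears for only one of the modules (\ref{eq_pieces}), and only in the row $q=0$ of its spectral sequence. That row is $H^\bullet(Z_{x,y};\C)$, and the module lies in degree $\ell(x)+\ell(y)$ of (\ref{eq_cousin}). This proves the formula.

The last assertion holds because $M_0\to I^0$ is restriction to $Z_{e,e}$, and $C^\bullet(\fu;I^0)$ is the algebraic de Rham complex of $Z_{e,e}$.
\end{proof}

\subsection{The non-zero weights}

We show that for $\mu\neq0$ only dominant regular integral weights $\nu$ contribute to (\ref{eq_nu}) in low degrees. We begin with rank one, where weights are identified with numbers by evaluation on the coroot.

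\begin{lem}
\label{lem_sl2}
Let $M$ be a Harish-Chandra module of $SL(2,\C)$. If $H^p(\fu;M)[\nu]\neq0$ for $p=0$ or $p=1$, then $\nu$ is a positive integer.
\end{lem}

\begin{proof}
By the long exact sequence we may assume that $M$ is irreducible. By Theorem \ref{thm_cited} c), both copies of $\mathfrak{sl}_2$ act with the infinitesimal character $\pm\nu$. The element $-1\in SU(2)$ acts trivially on $M$, since it acts trivially on a non-zero part of the cohomology.

By the classification for $SL(2,\C)$ (see \cite{BG}), $M$ is then a composition factor of the bimodule $U_\nu$, the quotient of $U(\mathfrak{sl}_2)$ with this infinitesimal character. In terms of the standard basis $e,h,f$, the algebra $\fu$ acts on $U_\nu$ by left multiplication by $f$ and right multiplication by $e$. The monomials $f^ah^be^c$ with $b\leq1$ form a basis of $U_\nu$. So $U_\nu$ is free over $U(\fu)$, and its cohomology lies in degree two.

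The bimodule $U_\nu$ is irreducible unless $\nu$ is a non-zero integer. So $\nu$ must be a non-zero integer. There is then an exact sequence
\[
0\to J\to U_\nu\to F\to0
\]
with $J$ and $F$ irreducible and $F$ of dimension $\nu^2$. It gives $H^0(\fu;J)=0$ and $H^1(\fu;J)\cong H^0(\fu;F)$. By Kostant's theorem, $H^0(\fu;F)=H^0(\fu;F)[\,|\nu|\,]$, and $H^1(\fu;F)$ has no $T$-invariants. Hence $\nu=|\nu|$.
\end{proof}

For a simple root $\alpha_k$, write $\fu=\fu_k\oplus\fv_k$. Here $\fu_k$ is spanned by the two copies of $E_{-\alpha_k}$, and the ideal $\fv_k$ is spanned by the other root vectors.

\begin{lem}
\label{lem_noinv}
If $r\geq2$ and $\mu\neq0$,<br>
then $H^0(\fv_k;M_\mu)=0$.
\end{lem}

\begin{proof}
Let $\theta$ be the highest root. Since $r\geq2$, the elements $(E_{-\theta},0)$ and $(0,E_{-\theta})$ lie in $\fv_k$. The vectors on which both act nilpotently form a submodule $M'\subset M_\mu$, which contains $H^0(\fv_k;M_\mu)$.

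The submodule $M'$ is stable under $K$, so all $K$-conjugates of these two elements act locally nilpotently on it. These conjugates span $\fg\oplus\fg$. By the Poincar\'e-Birkhoff-Witt theorem, $M'$ is a sum of finite dimensional submodules.

Suppose that $F$ is a non-zero finite dimensional submodule of $M_\mu$. Since $F$ is stable under $K$, the restriction of $\delta$ to $F$ is non-zero. It is a highest weight vector of $F^*$, so both $\mu/2$ and $-\mu/2$ are dominant. This contradicts $\mu\neq0$.
\end{proof}

\begin{prop}
\label{prop_nonzero}
Let $\mu\neq0$ and $m\leq2$. Then $H^m_\mu=0$, except that $H^2_\mu\cong\C$ in the following cases:

a) type $A_2$, with $\mu=\pm2(\alpha_1-\alpha_2)$;

b) type $B_2$, with $\mu=\pm(\alpha_1-2\alpha_2)$, where $\alpha_1$ is the long simple root.
\end{prop}

\begin{proof}
For $r=1$ we have $\cR=\{0\}$, so let $r\geq2$. Suppose that $H^m(\fu;M_\mu)[\nu]\neq0$, and put $\nu_k=\langle\nu,\alpha_k^\vee\rangle$. Consider the Hochschild-Serre spectral sequence
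\[
H^p\big(\fu_k;\,H^q(\fv_k;M_\mu)\big)\ \Longrightarrow\ H^{p+q}(\fu;M_\mu).
\]
Its terms with $q=0$ vanish by Lemma \ref{lem_noinv}. Since $m\leq2$, the weight $(\rho-\nu,\rho-\nu)$ must occur in a term with $p\leq1$. By Theorem \ref{thm_cited} b), the module $H^q(\fv_k;M_\mu)$ has finite length for the subgroup $SL(2,\C)$ attached to $\alpha_k$. So $\nu_k$ is a positive integer by Lemma \ref{lem_sl2}. This holds for every $k$, so $\nu-\rho$ is dominant and integral.

Write $\nu=x\lambda_+=y\lambda_-$. Then $\mu\in2P$, and Proposition \ref{prop_cells} gives $m\geq\ell(x)+\ell(y)$.

Suppose that $x=e$ or $y=e$. Then $\nu$ and $2\rho-\nu$ have the same length, that is, $(\rho,\nu-\rho)=0$. This forces $\nu=\rho$ and $\mu=0$, which is excluded. Hence $m=2$, and $x$ and $y$ are the reflections in simple roots $\alpha_i$ and $\alpha_j$.

The relation $\lambda_++\lambda_-=2\rho$ now becomes
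\[
2(\nu-\rho)=\nu_i\alpha_i+\nu_j\alpha_j .
\]
Since $\fg$ is simple, a non-zero dominant weight involves every simple root. So $r=2$ and $i\neq j$. Pairing with $\alpha_i^\vee$ and $\alpha_j^\vee$ gives
\[
\nu_j=-\frac{2}{\langle\alpha_j,\alpha_i^\vee\rangle},\qquad \nu_i=-\frac{2}{\langle\alpha_i,\alpha_j^\vee\rangle}.
\]
These are integers in types $A_2$ and $B_2$, but not both in type $G_2$. The weights $\mu=\nu_j\alpha_j-\nu_i\alpha_i$ are those in a) and b).

Conversely, each of these weights $\mu$ comes from exactly one $\nu$. Proposition \ref{prop_cells} then gives $H^2_\mu\cong H^0(Z_{x,y};\C)=\C$.
\end{proof}

\subsection{The weight zero}

Let $Z=Z_{e,e}$. By (\ref{eq_nu}) and Proposition \ref{prop_cells},
\begin{equation}
\label{eq_zero}
H^1_0\cong H^1(Z;\C),\qquad H^2_0\cong H^2(Z;\C)\oplus\C^r ,
\end{equation}
where $\C^r$ comes from the pairs $(x,x)$ with $x$ a simple reflection. Moreover, restriction to $Z$ is an algebra homomorphism $H_0^\bullet\to H^\bullet(Z;\C)$, and it is bijective in degree one.

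\begin{lem}
\label{lem_betti}
The Betti numbers of $Z$ satisfy $b_1(Z)=r$ and $b_2(Z)\leq\binom r2+1$. The cup product $\wedge^2H^1(Z;\C)\to H^2(Z;\C)$ is injective.
\end{lem}

\begin{proof}
Put $G_1=B_-B$ and $G_2=BB_-$. Both are homotopy equivalent to $H$. The $H$-bundle $G_1\to G_1/H$ is trivial, so $G_1\cap G_2\cong Z\times H$.

The complement of $G_1\cup G_2$ is the union of the sets $B_-xB\cap ByB_-$ with $x\ne e$ and $y\neq e$. It has codimension two, and exactly $r^2$ of its irreducible components have that codimension. We also have $b_1(G)=b_2(G)=0$ and $b_3(G)=1$. The exact sequence of the pair $(G,G_1\cup G_2)$ therefore gives
\[
b_1(G_1\cup G_2)=b_2(G_1\cup G_2)=0,\qquad b_3(G_1\cup G_2)\leq1+r^2 .
\]
By the Mayer-Vietoris sequence,
\[
b_1(Z\times H)=2r,\qquad b_2(Z\times H)\leq2\binom r2+1+r^2 .
\]
The K\"unneth formula gives $b_1(Z)=r$, and then $b_2(Z\times H)=b_2(Z)+r^2+\binom r2$. This proves the bound on $b_2(Z)$.

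Let $\varpi_j$ be the fundamental weights. Let $\Delta_j^+$ be the diagonal matrix coefficient of a highest weight vector of weight $\varpi_j$, and $\Delta_j^-$ that of a lowest weight vector of weight $-\varpi_j$. Then $G_1$ is the set where no $\Delta_j^+$ vanishes, and $G_2$ is the set where no $\Delta_j^-$ vanishes. The products $\Delta_j^+\Delta_j^-$ are right $H$-invariant, so they define a map $q:Z\to(\C^*)^r$.

Let $\varphi_j:SL(2,\C)\to G$ be the homomorphism attached to $\alpha_j$. For $a\in(\C^*)^r$, set
\[
g(a)=\prod_{j=1}^r\varphi_j\begin{pmatrix}a_j&1\\ a_j-1&1\end{pmatrix}.
\]
The functions $\Delta_j^\pm$ are left and right invariant under the image of $\varphi_k$ for $k\neq j$. So $\Delta_j^+(g(a))=a_j$ and $\Delta_j^-(g(a))=1$, and $a\mapsto g(a)H$ is a section of $q$. Thus $q^*$ is injective on cohomology. It is bijective in degree one because $b_1(Z)=r$, and the last assertion follows.
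\end{proof}

\begin{proof}[Proof of 3) in Theorem \ref{thm_main}]
The images of $\sigma$ and $\kappa$ consist of $T$-invariant classes. By (\ref{eq_zero}) and Lemma \ref{lem_betti},
\[
\dim H^1_0=r,\qquad \dim H^2_0\leq1+\binom r2+r .
\]
The non-zero weights are accounted for by Proposition \ref{prop_nonzero}. So it is enough to show that $\sigma$ and $\kappa$ are injective in cohomology.

By averaging, an exact $T$-invariant multi-vector field has a $T$-invariant primitive. At the point $o=eT$, the field $\pinf$ vanishes, and so does every $T$-invariant vector field or $1$-form.

Suppose that $\sigma(\xi)=[\pinf,f]$ with $f$ a $T$-invariant function. The right hand side vanishes to second order at $o$. Since $\ft$ acts faithfully on the tangent space at $o$, we get $\xi=0$.

Now suppose that $\kappa(c,u,b)=[\pinf,v]$ with $v$ a $T$-invariant vector field. The right hand side vanishes at $o$, so $b=0$ by (\ref{eq_kappa}). Thus
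\[
c\,\pinf+\sigma(u)=[\pinf,v].
\]
Let $D$ be the divergence operator of a $K$-invariant volume form. It is a derivation of the Schouten bracket, and $D\sigma(u)=0$. Up to sign, $D\pinf$ is the modular vector field. So $D\pinf=\sigma(\xi_0)$, where $\xi_0\in\ft$ is a non-zero multiple of the element dual to $\rho$ \cite{ELW,Lu2}. Applying $D$, and using $[\sigma(\xi_0),v]=0$, we get
\[
c\,\sigma(\xi_0)=\pm[\pinf,Dv].
\]
Hence $c=0$ by the injectivity of $\sigma$.

Finally, $\sigma$ identifies $\ft\otimes\C$ with $H^1_0\cong H^1(Z;\C)$. So the class of $\sigma(u)$ restricts on $Z$ to the image of $u$ under the cup product. Since $\sigma(u)$ is exact, Lemma \ref{lem_betti} gives $u=0$.
\end{proof}

\begin{exam}
For $K=SU(2)$, the dimensions of $H^0_{\pinf}$, $H^1_{\pinf}$ and $H^2_{\pinf}$ are $1$, $1$ and $2$, in agreement with \cite{Gi}. For $K=SU(3)$ they are $1$, $2$ and $6$.

For $K=SU(4)$ they are $1$, $3$ and $7$, but $H^5_{\pinf}$ is infinite dimensional. To see this, take $k\geq3$ in (\ref{eq_A3}). The permutations $x$ and $y$ that make $\lambda_+$ and $\lambda_-$ dominant have lengths $2$ and $3$. So $H^5_\mu\neq0$ for each of these weights, by Proposition \ref{prop_cells}.
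\end{exam}

\section{$r$-matrices and deformations of $\pinf$}
\label{sec_def}

A {\it formal deformation} of $\pinf$ is a power series $\pi_t=\pinf+t\pi_1+t^2\pi_2+\cdots$ of smooth bi-vector fields on $K/T$ such that $[\pi_t,\pi_t]=0$. Two formal deformations are {\it equivalent} if they are related by a formal diffeomorphism $\exp(\ad v_t)$, where $v_t=tv_1+t^2v_2+\cdots$ is a series of smooth vector fields.

The family (\ref{eq_family}) is analytic in $p=(c,u,s)$. So every power series $p(t)$ without constant term defines a formal deformation $\pi(p(t))$.

\begin{thm}
\label{thm_def}
Suppose that $K$ is not of type $A_2$ or $B_2$. Then every formal deformation of $\pinf$ is equivalent to $\pi(p(t))$ for a unique series
\[
p(t)\in t\,(\R\oplus\wedge^2\ft\oplus\R^r)[[t]].
\]
\end{thm}

\begin{proof}
We first prove existence. Suppose that $\pi_t\equiv\pi(p(t))$ modulo $t^m$ for some $m\geq1$. This holds for $m=1$ with $p=0$. Both series are Poisson, so the coefficient of $t^m$ in $\pi_t-\pi(p(t))$ is a cocycle for $\pinf$. By Theorem \ref{thm_main}, it equals $\kappa(p_m)+[\pinf,v_m]$ for some $p_m$ and $v_m$. Then
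\[
\exp(t^m\ad v_m)\,\pi_t\equiv\pi\big(p(t)+t^mp_m\big)\pmod{t^{m+1}} .
\]
Repeating this step gives parameters and formal diffeomorphisms that converge $t$-adically.

For uniqueness, suppose that $\Psi\,\pi(p(t))=\pi(p'(t))$ for a formal diffeomorphism $\Psi$. We show by induction on $m$ that $p\equiv p'$ modulo $t^m$, and that $\Psi$ can be chosen congruent to the identity modulo $t^m$. This is clear for $m=1$.

Assume it for $m$, and write
\[
\Psi\equiv1+t^m\ad v,\qquad p'-p\equiv t^mp_m\pmod{t^{m+1}} .
\]
Then $[v,\pinf]=\kappa(p_m)$. By Theorem \ref{thm_main}, we get $p_m=0$ and $v=\sigma(\xi)+[\pinf,f]$ for some $\xi\in\ft$ and some function $f$. The series
\[
\tilde v=\sigma(\xi)+[\pi(p(t)),f]
\]
preserves $\pi(p(t))$, because the family (\ref{eq_family}) is $T$-invariant. Replacing $\Psi$ by $\Psi\exp(-t^m\ad\tilde v)$ completes the induction.
\end{proof}

In types $A_2$ and $B_2$, the classes of Proposition \ref{prop_nonzero} are infinitesimal deformations of non-zero $T$-weight. So they are not tangent to the family (\ref{eq_family}).

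\begin{cor}
\label{cor_star}
Suppose that $K$ is not of type $A_2$ or $B_2$. Then the equivalence classes of star products on $C^\infty(K/T,\R)[[\hbar]]$ that quantize $\pinf$ are in bijection with
$\hbar\,(\R\oplus\wedge^2\ft\oplus\R^r)[[\hbar]]$.
\end{cor}

\begin{proof}
By Kontsevich's theorem \cite{Ko}, these classes are in bijection with the equivalence classes of formal deformations of $\pinf$. Now apply Theorem \ref{thm_def}.
\end{proof}

\begin{rem}
\label{rem_open}
Three questions are not answered here. First, we do not know whether every smooth Poisson structure sufficiently close to $\pinf$ is diffeomorphic to some $\pi(c,u,s)$, outside types $A_2$ and $B_2$. Second, in higher degrees we have no closed formula for the summands of (\ref{eq_nu}) that are not covered by Proposition \ref{prop_cells}. Third, we have not computed the Poisson cohomology of the other members of Lu's family.
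\end{rem}

\begin{thebibliography}{MPS}

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, {\it Compositio Math.} {\bf 41} (1980).

\bibitem[CHM]{CHM} W. Casselman, H. Hecht and D. Mili\v{c}i\'c, Bruhat filtrations and Whittaker vectors for real groups, {\it Proc. Sympos. Pure Math.} {\bf 68} (2000).

\bibitem[CO]{CO} W. Casselman and M. S. Osborne, The $\fn$-cohomology of representations with an infinitesimal character, {\it Compositio Math.} {\bf 31} (1975).

\bibitem[CS]{CS} Y. Chen and B. Sun, Schwartz homologies of representations of almost linear Nash groups, {\it J. Funct. Anal.} {\bf 280} (2021).

\bibitem[Do]{Do} J. Donin, $U_h(\fg)$ invariant quantization of coadjoint orbits and vector bundles over them, {\it J. Geom. Phys.} {\bf 38} (2001).

\bibitem[EV]{EV} P. Etingof and A. Varchenko, Geometry and classification of solutions of the classical dynamical Yang-Baxter equation, {\it Comm. Math. Phys.} {\bf 192} (1998).

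\bibitem[EL]{EL} S. Evens and J.-H. Lu, Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$, {\it Adv. Math.} {\bf 142} (1999).

\bibitem[ELW]{ELW} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures, the modular class and a cohomology pairing for Lie algebroids, {\it Quart. J. Math.} {\bf 50} (1999).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, {\it J. Amer. Math. Soc.} {\bf 12} (1999).

\bibitem[FL]{FL} P. Foth and J.-H. Lu, Poisson structures on complex flag manifolds associated with real forms, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006).

\bibitem[Gi]{Gi} V. L. Ginzburg, Momentum mappings and Poisson cohomology, {\it Internat. J. Math.} {\bf 7} (1996).

\bibitem[HS]{HS} H. Hecht and W. Schmid, Characters, asymptotics and $\fn$-homology of Harish-Chandra modules, {\it Acta Math.} {\bf 151} (1983).

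\bibitem[HT]{HT} H. Hecht and J. Taylor, A remark on Casselman's comparison theorem, in {\it Geometry and representation theory of real and $p$-adic groups}, Progr. Math. {\bf 158}, Birkh\"auser, 1998.

\bibitem[Ho]{Ho} M. Hoshino, Semisimple module categories with fusion rules of the compact flag manifold type, arXiv:2510.12057.

\bibitem[Hu]{Hu} J. Humphreys, {\it Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[Ke]{Ke} G. Kempf, The Grothendieck-Cousin complex of an induced representation, {\it Adv. Math.} {\bf 29} (1978).

\bibitem[Ko]{Ko} M. Kontsevich, Deformation quantization of Poisson manifolds, {\it Lett. Math. Phys.} {\bf 66} (2003).

\bibitem[LLY]{LLY} N. Li, G. Liu and J. Yu, A proof of Casselman's comparison theorem, {\it Represent. Theory} {\bf 25} (2021).

\bibitem[Lu1]{Lu1} J.-H. Lu, Poisson homogeneous spaces and Lie algebroids associated to Poisson actions, {\it Duke Math. J.} {\bf 86} (1997).

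\bibitem[Lu2]{Lu2} J.-H. Lu, Classical dynamical $r$-matrices and homogeneous Poisson structures on $G/H$ and $K/T$, {\it Comm. Math. Phys.} {\bf 212} (2000).

\bibitem[Lu3]{Lu3} J.-H. Lu, A note on Poisson homogeneous spaces, {\it Contemp. Math.} {\bf 450} (2008).

\bibitem[LW]{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, {\it J. Differential Geom.} {\bf 31} (1990).

\bibitem[Ma]{Ma} I. M\u{a}rcu\c{t}, Deformations of the Lie-Poisson sphere of a compact semisimple Lie algebra, {\it Compositio Math.} {\bf 150} (2014).

\bibitem[MPS]{MPS} M. Matviichuk, B. Pym and T. Schedler, A local Torelli theorem for log symplectic manifolds, arXiv:2010.08692.

\bibitem[Ro]{Ro} D. Roytenberg, Poisson cohomology of $SU(2)$-covariant ``necklace'' Poisson structures on $S^2$, {\it J. Nonlinear Math. Phys.} {\bf 9} (2002).

\bibitem[Sc]{Sc} W. Schmid, Vanishing theorems for Lie algebra cohomology and the cohomology of discrete subgroups of semisimple Lie groups, {\it Adv. Math.} {\bf 41} (1981).

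\end{thebibliography}

\end{document}
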